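\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On the transition probability between quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a von Neumann algebra $M$ and a complex Hilbert space $H$, let $\Ch(M,H)$ be the set of channels, that is, of normal unital completely positive maps from $M$ into $B(H)$. We prove Wigner's theorem for channels with no assumption of linearity. Every surjection $\Ch(B(K_1),H_1)\to\Ch(B(K_2),H_2)$ which preserves the fidelity, or the diamond distance, is induced by two unitaries or by two antiunitaries, whatever the dimensions of the spaces. For the fidelity, $B(K_1)$ can be replaced by any atomic von Neumann algebra, and by any von Neumann algebra when $H_1$ is finite-dimensional. In particular, a bijection between normal state spaces which preserves Uhlmann's transition probability is induced by a Jordan $^*$-isomorphism.
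\end{abstract}

\maketitle

\section{Introduction}

By a theorem of E.P. Wigner \cite{Wig}, a bijection on the pure states of a quantum system which preserves transition probabilities is induced by a unitary or an antiunitary operator. The strength of this result lies in the fact that linearity is part of the conclusion. A single number attached to each pair of states is enough to recover the linear structure.

The passage from pure to mixed states has a long history. R.V. Kadison described the affine bijections between state spaces \cite{Kad52,Kad65}, while D. Bures \cite{Bur} and A. Uhlmann \cite{Uhl} extended the transition probability to arbitrary states. Its square root is now called the fidelity. L. Moln\'ar proved Wigner's theorem for the fidelity of density operators \cite{Mol01}, and later for C$^*$-algebras with a faithful trace \cite{Mol18}. The norm distance was treated by Moln\'ar and W. Timmermann for density operators \cite{MT}, and by M. Mori for the normal states of any von Neumann algebra \cite{Mori}. C.-W. Leung, C.-K. Ng and N.-C. Wong showed that two von Neumann algebras are Jordan $^*$-isomorphic if some bijection between their normal state spaces preserves the fidelity \cite{LNW}. They proved that the given bijection is itself induced by a Jordan $^*$-isomorphism when it preserves a different transition probability, due to Raggio.

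States are the channels whose input is one-dimensional. Throughout, $M$, $M_1$, $M_2$ are von Neumann algebras of dimension at least two, and $H$, $H_1$, $H_2$ are non-zero complex Hilbert spaces. We write $\Ch(M,H)$ for the convex set of normal unital completely positive maps $\Phi:M\to B(H)$. For $M=B(K)$ these are the quantum channels with input $H$ and output $K$, in the Heisenberg picture. Other choices of $M$ give measurements and instruments. Two channels are usually compared through their fidelity \cite{BDR,KSW}, or through the completely bounded norm of their difference, known as their diamond distance.

We call a map $\Delta:\Ch(M_1,H_1)\to\Ch(M_2,H_2)$ \emph{standard} if
$$\Delta(\Phi)=\gamma\circ\Phi\circ\alpha\qquad(\Phi\in\Ch(M_1,H_1)),$$
where $\alpha:M_2\to M_1$ and $\gamma:B(H_1)\to B(H_2)$ are both $^*$-isomorphisms or both $^*$-anti-isomorphisms. When $H_1$ and $H_2$ are one-dimensional, $\alpha$ may be any Jordan $^*$-isomorphism.

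\begin{problem}\label{problem}
Let $\Delta:\Ch(B(K_1),H_1)\to\Ch(B(K_2),H_2)$ be a surjection preserving the fidelity, or the diamond distance. Must $\Delta$ be standard?
\end{problem}

The closest precedent is due to G. Chiribella, E. Aurell and K. \.Zyczkowski \cite{CAZ}. They work in finite dimensions with the larger set of trace non-increasing operations, and they show that every \emph{affine} bijection fixing the null operation is given by two unitaries or two antiunitaries. In Problem \ref{problem} the map is not assumed to be affine, and the null operation is not available. As far as we know, the problem for the fidelity has not been answered even for qubit channels.

We answer both parts of Problem \ref{problem} affirmatively, in all dimensions. Theorem \ref{t fidelity} shows that a fidelity preserving surjection from $\Ch(M_1,H_1)$ onto $\Ch(M_2,H_2)$ is standard whenever $M_1$ is atomic or $H_1$ is finite-dimensional. The case $H_1=\mathbb C$ extends Moln\'ar's theorem to all von Neumann algebras, and so completes the result of \cite{LNW} quoted above.

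A density operator can be read off from its fidelities with pure states, whose squares are linear functionals. This is the basis of \cite{Mol01}. The fidelity of two channels, on the other hand, is an infimum over all inputs, entangled ones included, and the worst input moves with the channels. Our main tool is the construction of test channels for which the worst input stays at a prescribed vector throughout a neighbourhood (Lemma \ref{l exact}). It shows that the fidelity determines the convex structure. The input vectors are then recognized inside that structure through the non-uniqueness of the decomposition of a map as a difference of two channels (Lemma \ref{l minimal}).

The diamond distance is studied in Section \ref{s diamond}. If $M$ is infinite-dimensional, then $\Ch(M,H)$ has no interior point in its affine span, so Mankiewicz's theorem \cite{Man} does not apply. We use instead an induction on extreme points taken from the work of G. Basso and B. Miesch \cite{BM}, who localized a theorem of S. G\"ahler and G. Murphy \cite{GM}. Our task there is to produce enough extreme points (see Theorem \ref{t diamond}).

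\section{Background on channels and their distances}

Inner products are linear in the first variable, and $\xi k^*$ is the operator $l\mapsto\ip{l}{k}\xi$. For a unit vector $h\in H$ and a map $\Phi:M\to B(H)$ we put $p_h=hh^*$ and $\Phi_h=\ip{\Phi(\cdot)h}{h}$. If $\omega\in M_*$ and $b\in B(H)$, then $\omega\otimes b$ is the map $x\mapsto\omega(x)b$. An inequality $\Phi\leq\Psi$ between maps means that $\Psi-\Phi$ is completely positive. Normal states are regarded as elements of $\Ch(M,\mathbb C)$, and $s(\omega)$ is the support of $\omega$.

Each minimal projection $e\in M$ supports a unique normal state $\sigma_e$, and these are exactly the normal pure states. The algebra $M$ is the direct sum of an atomic algebra, in which every projection is a sum of minimal ones, and an algebra without minimal projections. We refer to \cite{Pau,Tak} for the general theory.

A \emph{dilation} of a channel $\Phi$ is a pair $(\pi,V)$, where $\pi$ is a unital $^*$-representation of $M$ on a Hilbert space $\cK$, and $V:H\to\cK$ is an isometry with $\Phi=V^*\pi V$. Its restriction to the closed span $[\pi(M)VH]$ is the minimal dilation, which is normal and unique up to unitary equivalence. For $\eta\in\cK$ we write $\omega_\eta=\ip{\pi(\cdot)\eta}{\eta}$. If $S_i:H\to\cK$ are bounded and $\lambda_i$ are real numbers with $\sum_i\lambda_i^2\leq1$, then
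\begin{equation}\label{eq CS}
\Big(\sum_i\lambda_iS_i\Big)^*\pi\Big(\sum_i\lambda_iS_i\Big)\leq\sum_iS_i^*\pi S_i,
\end{equation}
because the matrix $(\delta_{ij}-\lambda_i\lambda_j)$ is positive.

Following \cite{KSW}, the \emph{Bures distance} and the \emph{fidelity} of two channels are
$$\beta(\Phi,\Psi)=\inf\|V-W\|,\qquad F(\Phi,\Psi)=1-\tfrac12\beta(\Phi,\Psi)^2,$$
where $(\pi,V)$ and $(\pi,W)$ run through the dilations of $\Phi$ and $\Psi$ having a common representation. Equivalently, $F(\Phi,\Psi)$ is the supremum of the numbers $g$ such that $\re(V^*W)\geq g1$ for some such dilations. Dilations with orthogonal ranges show that $0\leq F\leq1$. By a minimax argument, $F(\Phi,\Psi)$ is also the infimum of the fidelities of the two outputs over all inputs, an ancilla being allowed \cite{BDR,KSW}. We shall not need this last description.

The facts in the next lemma are essentially known (compare \cite{Uhl,Alb,KSW}).

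\begin{lemma}\label{l fidelity}
Let $\Phi,\Psi,\Theta\in\Ch(M,H)$, and let $\omega,\sigma$ be normal states.
\begin{enumerate}[$(a)$]
\item If $(\pi,V)$ is a dilation of $\Phi$, and $S:H\to\cK$ satisfies $S^*\pi S\leq\Psi$ and $\re(V^*S)\geq g1$, then $F(\Phi,\Psi)\geq g$.
\item If $\omega=\omega_\xi$ in a representation $\pi$ on $\cK$, then
$$F(\omega,\sigma)=\max\{|\ip{\eta}{\xi}|:\eta\in\cK,\ \omega_\eta\leq\sigma\}.$$
If moreover $\sigma=\omega_{\eta_0}$ with $\eta_0\in\cK$, then $F(\omega,\sigma)$ is the norm of the functional $T\mapsto\ip{T\xi}{\eta_0}$ on $\pi(M)'$. For a minimal projection $e$ we have $F(\omega,\sigma_e)^2=\omega(e)$.
\item $F(\Phi,\Psi)\leq F(\Phi_h,\Psi_h)$ for every unit vector $h$, and $F(\omega\otimes1,\sigma\otimes1)=F(\omega,\sigma)$.
\item The function $F(\cdot,\Psi)^2$ is concave.
\item $\|\Phi-\Psi\|_{cb}\leq2\beta(\Phi,\Psi)$ and $\beta\big(\frac{\Phi+\Theta}2,\frac{\Psi+\Theta}2\big)\leq\beta(\Phi,\Psi)$.
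\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ By Stinespring's theorem, $\Psi-S^*\pi S=R^*\pi_1R$ for some $\pi_1$ and $R$. Use the dilations $V\oplus0$ and $S\oplus R$.

$(b)$ The set $C=\{\eta:\omega_\eta\leq\sigma\}$ is closed, convex, bounded and circled. Thus the maximum exists, and it is at most $F(\omega,\sigma)$ by $(a)$. Conversely, let $\xi_1,\eta_1$ represent $\omega,\sigma$ in a representation $\pi_1$. The partial isometry $u:\pi_1(x)\xi_1\mapsto\pi(x)\xi$ intertwines $\pi_1$ and $\pi$. Hence $u\eta_1\in C$ and $\ip{u\eta_1}{\xi}=\ip{\eta_1}{\xi_1}$, which proves the formula. If $\sigma=\omega_{\eta_0}$, then $C$ consists of the vectors $T\eta_0$ with $T$ a contraction in $\pi(M)'$. If $\sigma=\sigma_e$, then $C$ is the unit ball of $\pi(e)\cK$.

$(c)$ The vectors $Vh$ and $Wh$ represent $\Phi_h$ and $\Psi_h$. If $\xi$ and $\eta$ represent $\omega$ and $\sigma$, then $k\mapsto\xi\otimes k$ and $k\mapsto\eta\otimes k$ dilate $\omega\otimes1$ and $\sigma\otimes1$.

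$(d)$ For $i=0,1$ let $(\pi_i,V_i)$ and $(\pi_i,W_i)$ dilate $\Phi_i$ and $\Psi$, with $\re(V_i^*W_i)\geq g_i1\geq0$. Take $a,b\geq0$ with $a^2+b^2=1$. Then $\sqrt{1-t}\,V_0\oplus\sqrt t\,V_1$ dilates $(1-t)\Phi_0+t\Phi_1$, and $aW_0\oplus bW_1$ dilates $\Psi$. The fidelity of these two channels is therefore at least $a\sqrt{1-t}\,g_0+b\sqrt t\,g_1$. The maximum of this expression over $a,b$ is $((1-t)g_0^2+tg_1^2)^{1/2}$.

$(e)$ Write $V^*\pi V-W^*\pi W=(V-W)^*\pi V+W^*\pi(V-W)$. For the second inequality use $(V\oplus R)/\sqrt2$ and $(W\oplus R)/\sqrt2$, where $R$ dilates $\Theta$.
\end{proof}

Let $X(M,H)$ be the real Banach space of all normal, hermitian, completely bounded maps $\Lambda:M\to B(H)$ with $\Lambda(1)=0$, with the norm $\|\cdot\|_{cb}$. This norm is determined by the convex set of channels. In finite dimensions this was observed by A. Jen\v{c}ov\'a \cite{Jen}.

\begin{lemma}\label{l base}
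An element $\Lambda\in X(M,H)$ has norm at most one if and only if the set
$$Q(\Lambda)=\{\Phi\in\Ch(M,H):\Phi\pm\Lambda\in\Ch(M,H)\}$$
is non-empty. Thus $\Ch(M,H)-\Ch(M,H)$ is the closed ball of radius two in $X(M,H)$.
\end{lemma}

\begin{proof}
Channels have norm one, which gives the ``if'' part. Suppose that $\|\Lambda\|_{cb}\leq1$. Wittstock's decomposition theorem \cite[Theorem 8.5]{Pau} provides a completely positive contraction $\Phi_0$ with $\Phi_0\pm\Lambda\geq0$. Passing to normal parts, we may assume that $\Phi_0$ is normal. Then $\Phi_0+\omega\otimes(1-\Phi_0(1))$ lies in $Q(\Lambda)$ for any normal state $\omega$.
\end{proof}

\section{The fidelity determines the convex structure}

We call $c:[0,1]\to\Ch(M,H)$ a \emph{concave path} if $t\mapsto F(c(t),\Psi)^2$ is concave for every channel $\Psi$. Line segments are concave paths by Lemma \ref{l fidelity}$(d)$, and fidelity preserving bijections carry concave paths to concave paths. Taking $\Psi=c(t_0)$ gives a concave function with values in $[0,1]$ which equals one at $t_0$. Hence $\beta(c(t),c(t_0))\to0$ as $t\to t_0$. In particular, concave paths are norm continuous.

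We want to prove that $t\mapsto c(t)_h(x)$ is concave for positive $x\in M$. For a minimal projection $x$, we shall express this function locally as a squared fidelity.

\begin{lemma}\label{l exact}
Let $\Phi\in\Ch(M,H)$, let $e\in M$ be a minimal projection, and let $h\in H$ be a unit vector. Suppose that $\Phi_k(e)>0$ for every unit vector $k$, and that $\Phi_h$ is not pure. Then there are $\Psi\in\Ch(M,H)$ and $\varepsilon>0$ such that
$$F(\Theta,\Psi)^2=\Theta_h(e)\quad\hbox{whenever }\ \beta(\Theta,\Phi)<\varepsilon.$$
\end{lemma}

\begin{proof}
Put $p=p_h$, $q=1-p$, $f=\Phi_h(e)^{1/2}$ and $d=(1-f^2)^{1/2}$. The hypotheses give $0<f<1$. Let $(\pi,V)$ be a dilation of $\Phi$, and consider the unit vectors
$$\xi=Vh,\qquad \eta=\frac{\pi(e)\xi}{f},\qquad \nu=\frac{\pi(1-e)\xi}{d},\qquad \xi^\perp=-d\eta+f\nu.$$
The pairs $\eta,\nu$ and $\xi,\xi^\perp$ are orthonormal bases of the same plane. Let $\Pi$ be the projection onto this plane. Let $U$ be the unitary with $U\xi=\eta$ and $U\xi^\perp=\nu$ which is the identity on $\ker\Pi$. Then $\re U=f\Pi+(1-\Pi)$.

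The vector $u=V^*\xi^\perp$ is orthogonal to $h$, and
$$E:=V^*(1-\Pi)V=q-uu^*.$$
If $\|u\|=1$, then $\xi^\perp$ lies in $VH$, and so does $\nu=d\xi+f\xi^\perp$. Writing $\nu=Vk$ we would get $\Phi_k(e)=0$. Hence $\|u\|<1$. Set
$$\tau=\frac{1-f}2,\qquad \delta=\tau(1-\|u\|^2),\qquad S_0=\big(\Pi+(1-\tau)(1-\Pi)\big)UV.$$
Then $S_0h=\eta$, $Eh=0$, $\tau E\geq\delta q$, and
\begin{equation}\label{eq S0}
\re(V^*S_0)=f1+\tau E,\qquad 1-S_0^*S_0=\tau(2-\tau)E\geq\delta q.
\end{equation}
Our test channel is
$$\Psi=S_0^*\pi S_0+\Phi_h\otimes(1-S_0^*S_0).$$
It satisfies $\Psi_h=\sigma_e$. By Lemma \ref{l fidelity}$(b)$ and $(c)$, it follows that $F(\Theta,\Psi)^2\leq\Theta_h(e)$ for every $\Theta$.

Let $P\in\pi(M)'$ be the projection onto $[\pi(M)\eta]$. The representation on this subspace is irreducible, because $\omega_\eta=\sigma_e$ is pure. Since $\omega_\xi$ is not pure, the number $\kappa=\|(1-P)\xi\|^2$ is positive. The whole construction takes place in $[\pi(M)VH]$. Therefore $\Psi$ is normal, and $\Psi$, $\delta$ and $\kappa$ do not depend on the dilation. We choose
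$$s=\min\Big\{\frac{\kappa\sqrt\delta}{8},\frac\delta4\Big\},\qquad \varepsilon=\frac{s^2}{1+4/f}.$$

Suppose now that $\beta(\Theta,\Phi)<\varepsilon$. We may assume that $\Theta$ has a dilation $(\pi,W)$ with $\|V-W\|<\varepsilon$. Put $g=\Theta_h(e)^{1/2}$ and $\eta'=\pi(e)Wh/g$, so that $|g-f|\leq\varepsilon$ and $\|\eta'-\eta\|\leq2\varepsilon/f$. There is a unitary on $\pi(e)\cK$ which maps $\eta$ to $\eta'$ and lies at distance $\|\eta'-\eta\|$ from the identity. Since $e$ is minimal, restriction to $\pi(e)\cK$ is a $^*$-isomorphism from a central summand of $\pi(M)'$ onto $B(\pi(e)\cK)$. We thus obtain a unitary $T\in\pi(M)'$ with
$$T\eta=\eta',\qquad\|T-1\|\leq2\varepsilon/f.$$
Let $P'=TPT^*$ and $\zeta=(1-P')\xi$. Then $P'\eta'=\eta'$, $\omega_\zeta\leq\Phi_h$, and
\begin{equation}\label{eq capacity}
|\ip{Wh}{\zeta}|\geq\kappa-\varepsilon-4\varepsilon/f=\kappa-s^2\geq\kappa/2.
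\end{equation}

For $v\in qH$ with $\|v\|\leq1$ we define
$$S_v=P'TS_0+\sqrt{1-s^2}\,(1-P')TS_0+s\sqrt\delta\,\zeta v^*,\qquad B_v=\re(W^*S_v).$$
The first summand of $S_v$ has range in $P'\cK$, and the other two have range in $(1-P')\cK$. Applying \eqref{eq CS} to the latter two, and then \eqref{eq S0}, we get
$$S_v^*\pi S_v\leq S_0^*\pi S_0+\delta\,\omega_\zeta\otimes vv^*\leq\Psi.$$
By Lemma \ref{l fidelity}$(a)$, it only remains to find $v$ with $B_v\geq g1$.

Since $S_vh=\eta'$, we have $\ip{B_vh}{h}=g$ for every $v$. For $v=0$, \eqref{eq S0} yields
$$\|B_0-(f1+\tau E)\|\leq\varepsilon+2\varepsilon/f+s^2\leq2s^2,$$
and in particular $\|qB_0h\|\leq2s^2$. Moreover,
$$qB_vh=qB_0h+\tfrac12s\sqrt\delta\,\ip{Wh}{\zeta}\,v.$$
By \eqref{eq capacity}, the right-hand side vanishes for some $v\in qH$ with $\|v\|\leq8s/(\kappa\sqrt\delta)\leq1$. For this $v$ we have $B_vh=gh$. Finally, $\|B_v-B_0\|\leq s$ and $3s^2+s\leq4s\leq\delta$, so
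$$qB_vq\geq(f+\delta-2s^2-s)q\geq(f+s^2)q\geq gq.$$
Thus $B_v\geq g1$.
\end{proof}

A little noise at the starting point of a concave path keeps the hypotheses of Lemma \ref{l exact} in force along the path.

\begin{proposition}\label{p atomic}
Let $e\in M$ be a minimal projection, and let $\omega=\frac12(\sigma_e+\sigma')$, where $\sigma'$ is a normal state with $\sigma'(e)=0$. Let $c$ be a concave path with $c(0)=(1-\lambda)\Phi+\lambda\,\omega\otimes1$ for some channel $\Phi$ and some $0<\lambda<1$. Then $t\mapsto c(t)_h(e)$ is concave for every unit vector $h$.
\end{proposition}

\begin{proof}
Let $0<t<1$. For every normal state $\sigma$ and every unit vector $k$, Lemma \ref{l fidelity}$(c)$ and $(d)$ give
\begin{align*}
F(c(t)_k,\sigma)^2&\geq F(c(t),\sigma\otimes1)^2\\
&\geq(1-t)F(c(0),\sigma\otimes1)^2\geq(1-t)\lambda F(\omega,\sigma)^2.
\end{align*}
With $\sigma=\sigma_e$ we obtain $c(t)_k(e)>0$.

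Next let $r=1-s(c(t)_h)$. If $\omega(r)>0$, then the state $\sigma=\omega(r\cdot r)/\omega(r)$ satisfies $F(\omega,\sigma)>0=F(c(t)_h,\sigma)$, which contradicts the last display. So $s(c(t)_h)\geq s(\omega)=e+s(\sigma')$, and $c(t)_h$ is not pure.

Lemma \ref{l exact} therefore applies at $c(t)$. Near each point of $(0,1)$, our function agrees with a concave function $F(c(\cdot),\Psi)^2$. As it is continuous on $[0,1]$, it is concave.
\end{proof}

In the absence of minimal projections we use states which are almost orthogonal to all outputs. For these a small relative error will be harmless.

\begin{lemma}\label{l approximate}
Let $\Phi\in\Ch(M,H)$, let $h$ be a unit vector, and let $\sigma$ be a normal state. Put $q=1-p_h$ and
$$\Psi=\sigma\otimes p_h+\tfrac12\,q\Phi(\cdot)q+\tfrac12\,\Phi_h\otimes q.$$
Let $0<s<1$. If $\beta(\Theta,\Phi)<\frac1{10}$ and $F(\Theta_k,\sigma)\leq\frac s{20}$ for all unit vectors $k$, then $F(\Theta,\Psi)^2\geq(1-s^2)F(\Theta_h,\sigma)^2$.
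\end{lemma}

\begin{proof}
Take dilations $(\pi,V)$ of $\Phi$ and $(\pi,W)$ of $\Theta$ with $\|V-W\|<\frac1{10}$. Put $g=F(\Theta_h,\sigma)$ and $a=\sqrt{1-s^2}$. By Lemma \ref{l fidelity}$(b)$ there is $\eta$ with $\omega_\eta\leq\sigma$ and $\ip{\eta}{Wh}=g$. The same lemma gives $\|W^*\eta\|\leq s/20$. For $v\in qH$ with $\|v\|\leq1$, let
$$S=a\,\eta h^*+\frac s2\big(Vq+(Vh)v^*\big),\qquad B=\re(W^*S).$$
Inequality \eqref{eq CS}, with coefficients $a$, $s/\sqrt2$, $s/\sqrt2$, shows that $S^*\pi S\leq\Psi$. We have $\ip{Bh}{h}=ag$ and
$$2qBh=a\,qW^*\eta+\frac s2\big(qV^*Wh+\ip{Wh}{Vh}v\big).$$
Here $\|qV^*Wh\|\leq\frac1{10}$ and $|\ip{Wh}{Vh}|\geq\frac9{10}$. Hence $qBh=0$ for some $v$ with $\|v\|\leq\frac29$. For a unit vector $k\perp h$,
$$\ip{Bk}{k}=\frac s2\re\big(\ip{Vk}{Wk}+\ip{k}{v}\ip{Vh}{Wk}\big)\geq\frac s2\cdot\frac8{10}\geq g.$$
Thus $B\geq ag1$, and Lemma \ref{l fidelity}$(a)$ applies.
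\end{proof}

We shall use the excision theorem of C.A. Akemann, J. Anderson and G.K. Pedersen \cite[Proposition 2.2]{AAP}. It says that, for a pure state $\varphi$ of a C$^*$-algebra, there is a net of positive norm-one elements $a_i$ with $\|a_i(b-\varphi(b))a_i\|\to0$ for every $b$. In a von Neumann algebra the $a_i$ can be taken to be non-zero projections. Indeed, replacing $a_i$ by its spectral projection for $[\frac12,1]$ multiplies these norms by at most four.

\begin{proposition}\label{p diffuse}
Suppose that $H$ is finite-dimensional, and let $z\in M$ be a central projection such that $Mz$ has no minimal projections. If $c$ is a concave path in $\Ch(M,H)$, then $t\mapsto c(t)_h(x)$ is concave for every unit vector $h$ and every positive $x\in Mz$.
\end{proposition}

\begin{proof}
Fix $0<t<1$, and put $\Theta_0=c(t)$, $\Theta_1=c(t-t')$ and $\Theta_2=c(t+t')$. Here $t'>0$ is any number so small that $\beta(\Theta_j,\Theta_0)<\frac1{10}$ for $j=1,2$. Write $\omega_j=(\Theta_j)_h$. Our function is continuous, so it suffices to prove that $2\omega_0\geq\omega_1+\omega_2$ on $Mz$.

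Let $n=\dim H$ and $\omega=\frac1{3n}\sum_{j}\tr\circ\,\Theta_j$. For every unit vector $k$ we have $(\Theta_j)_k\leq3n\omega$. Hence $F((\Theta_j)_k,\sigma)^2\leq3nF(\omega,\sigma)^2$ for all normal states $\sigma$, by Lemma \ref{l fidelity}$(d)$. Let $0<s<1$, and suppose that $F(\omega,\sigma)\leq s/(20\sqrt{3n})$. The channel $\Psi$ which Lemma \ref{l approximate} associates with $\Theta_0$, $h$ and $\sigma$ satisfies $\Psi_h=\sigma$. Consequently,
\begin{equation}\label{eq almost concave}
\begin{aligned}
2F(\omega_0,\sigma)^2&\geq2F(\Theta_0,\Psi)^2\geq F(\Theta_1,\Psi)^2+F(\Theta_2,\Psi)^2\\
&\geq(1-s^2)\big(F(\omega_1,\sigma)^2+F(\omega_2,\sigma)^2\big).
\end{aligned}
\end{equation}

Let $(\pi,\xi)$ be the GNS representation of $\omega$, and let $N=\pi(M)'$. There are positive $A_j\in N$ such that $A_j^{1/2}\xi$ represents $\omega_j$. We may assume that $\pi(z)\neq0$. The algebra $N\pi(z)$ has no minimal projections, since such a projection would give a normal irreducible representation of $Mz$.

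Let $\varphi$ be a pure state of $N\pi(z)$, regarded as a state of $N$, and let $0<\varepsilon<1$. By excision there is a non-zero projection $r\in N\pi(z)$ with
$$\|rA_jr-\varphi(A_j)r\|\leq\varepsilon\qquad(j=0,1,2).$$
There are infinitely many mutually orthogonal non-zero projections below $r$. Replacing $r$ by one of them, we can also assume that $\|r\xi\|\leq\varepsilon$.

Let $\psi$ be a normal state of $N$ with $\psi(r)=1$. Then
\begin{equation}\label{eq norms}
\frac{\varphi(A_j)-\varepsilon}{(\varphi(A_j)+\varepsilon)^{1/2}}\leq\|\psi(\,\cdot\,A_j^{1/2})\|\leq(\varphi(A_j)+\varepsilon)^{1/2}.
\end{equation}
The upper bound is the Cauchy--Schwarz inequality. For the lower bound, evaluate at the contraction $(\varphi(A_j)+\varepsilon)^{-1/2}rA_j^{1/2}$.

Since $\xi$ is separating for $N$, the functionals $\psi_\eta:T\mapsto\ip{T\xi}{\eta}$ are dense in $N_*$. Choose $\eta$ with $\|\psi_\eta-\psi\|\leq\varepsilon$. Then $1-\varepsilon\leq|\ip{r\xi}{\eta}|\leq\varepsilon\|\eta\|$. By Lemma \ref{l fidelity}$(b)$, the normal state $\sigma=\omega_\eta/\|\eta\|^2$ satisfies
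$$F(\omega,\sigma)=\frac{\|\psi_\eta\|}{\|\eta\|}\leq\frac{\varepsilon(1+\varepsilon)}{1-\varepsilon},\qquad\|\eta\|\,F(\omega_j,\sigma)=\|\psi_\eta(\,\cdot\,A_j^{1/2})\|.$$
As $\varepsilon\to0$, the first quantity tends to zero, and the second tends to $\varphi(A_j)^{1/2}$ by \eqref{eq norms}. We multiply \eqref{eq almost concave} by $\|\eta\|^2$, let $\varepsilon\to0$, and then let $s\to0$. This gives $2\varphi(A_0)\geq\varphi(A_1+A_2)$. As $\varphi$ was arbitrary, $(2A_0-A_1-A_2)\pi(z)\geq0$, which is the required inequality.
\end{proof}

\begin{theorem}\label{t affine}
Suppose that $M_1$ is atomic or that $H_1$ is finite-dimensional. Then every fidelity preserving surjection $\Delta:\Ch(M_1,H_1)\to\Ch(M_2,H_2)$ is an affine bijection.
\end{theorem}

\begin{proof}
The map $\Delta$ is injective by Lemma \ref{l fidelity}$(e)$. Given channels $\Phi_0$ and $\Phi_1$, the formula
$$c(t)=\Delta^{-1}\big((1-t)\Delta(\Phi_0)+t\Delta(\Phi_1)\big)$$
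defines a concave path. Fix a unit vector $h$, and consider the hermitian normal functional
$$\ell=\big(2c(\tfrac12)-\Phi_0-\Phi_1\big)_h.$$

Let $e\in M_1$ be a minimal projection. Replace $\Phi_0$ by $(1-\lambda)\Phi_0+\lambda\,\omega\otimes1$, with $\omega$ as in Proposition \ref{p atomic}, and call the resulting functional $\ell_\lambda$. That proposition gives $\ell_\lambda(e)\geq0$. Since $\Delta$ preserves $\beta$, Lemma \ref{l fidelity}$(d)$ and $(e)$ show that $\ell_\lambda\to\ell$ as $\lambda\to0$. Hence $\ell(e)\geq0$, and $\ell$ is positive on the atomic summand of $M_1$.

If the complementary summand is non-zero, then $H_1$ is finite-dimensional, and $\ell$ is positive on that summand by Proposition \ref{p diffuse}. Thus $\ell\geq0$. Since $\ell(1)=0$, we get $\ell=0$.

This holds for every $h$, so $c(\frac12)=\frac12(\Phi_0+\Phi_1)$. Therefore $\Delta$ preserves midpoints. It is norm continuous along segments, and hence it is affine.
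\end{proof}

\section{Symmetries of sets of channels}

Let $L(M)$ be the space of hermitian normal functionals on $M$ which vanish at $1$. For $\Lambda$ in the unit ball of $X(M,H)$, let $Y(\Lambda)$ be the real linear span of $Q(\Lambda)-Q(\Lambda)$. These subspaces depend only on the convex structure of $\Ch(M,H)$, and they single out the rays of $H$.

\begin{lemma}\label{l minimal}
The minimal elements, under inclusion, of the family of all non-zero subspaces $Y(\Lambda)$ are exactly the subspaces $L(M)\otimes p_h$, where $h$ is a unit vector in $H$.
\end{lemma}

\begin{proof}
The subspaces $L(M)\otimes p_h$ are non-zero, and two different ones meet only at zero. It suffices to show that each of them belongs to the family, and that each member of the family contains one of them.

Fix $h$ and put $q=1-p_h$. Take a projection $e\neq0,1$ in $M$, and normal states with $\omega_1(e)=1$ and $\omega_2(e)=0$. Let $\omega=\frac12(\omega_1+\omega_2)$ and $\Lambda=\frac12(\omega_1-\omega_2)\otimes q$. Clearly $\sigma\otimes p_h+\omega\otimes q\in Q(\Lambda)$ for every normal state $\sigma$.

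Conversely, let $\Phi\in Q(\Lambda)$, and write $\Phi^\pm=\Phi\pm\Lambda$. From $\Phi^+(e)-\Phi^-(e)=q$ we get $\Phi^+(1-e)\leq p_h$ and $\Phi^-(e)\leq p_h$. Using dilations, we see that $\Phi^+(x(1-e))q=0$ and $\Phi^-(xe)q=0$ for all $x\in M$. Hence
$$\Phi(x)q=\Lambda(xe)q-\Lambda(x(1-e))q=\omega(x)q.$$
Taking adjoints, we conclude that $\Phi=\Phi_h\otimes p_h+\omega\otimes q$. Thus $Y(\Lambda)=L(M)\otimes p_h$.

Now let $\Lambda$ be any element of the unit ball with $Y(\Lambda)\neq0$. There are $\Phi$ and $\Gamma\neq0$ with $\Phi\pm\Gamma\in Q(\Lambda)$. Let $(\pi,V)$ be the minimal dilation of $\Phi$. By Arveson's Radon--Nikodym theorem \cite[Theorem 1.4.2]{Arv}, the assignment $A\mapsto V^*A\pi V$ is an affine order isomorphism from the positive contractions in $\pi(M)'$ onto the completely positive maps below $\Phi$. So there are hermitian $A,B\in\pi(M)'$ with
$$\Lambda=V^*A\pi V,\qquad\Gamma=V^*B\pi V,\qquad1\pm A\pm B\geq0$$
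for all four choices of signs.

If $C$ is either of $1\pm A$, then $-C\leq B\leq C\leq2$. Thus $B=C^{1/2}RC^{1/2}$ for a hermitian contraction $R$, and $B^2\leq2C$. The completely positive map $\Theta=\frac12V^*B^2\pi V$ is therefore non-zero, and $\Phi-\Theta\pm\Lambda\geq0$. As $\Theta(1)\neq0$, there are a unit vector $h$ and $\varepsilon>0$ with $\Theta(1)\geq\varepsilon p_h$. For all normal states $\omega$ and $\sigma$,
$$\Phi-\Theta+\omega\otimes(\Theta(1)-\varepsilon p_h)+\varepsilon\,\sigma\otimes p_h\in Q(\Lambda).$$
Varying $\sigma$ gives $L(M)\otimes p_h\subseteq Y(\Lambda)$.
\end{proof}

\begin{proposition}\label{p standard}
Every affine bijection $\Delta:\Ch(M_1,H_1)\to\Ch(M_2,H_2)$ is standard.
\end{proposition}

\begin{proof}
By Lemma \ref{l base}, the linear part of $\Delta$ is a surjective isometry $D:X(M_1,H_1)\to X(M_2,H_2)$, and $\Delta(Q(\Lambda))=Q(D\Lambda)$. Lemma \ref{l minimal} gives a bijection $p\mapsto p'$ between the rank-one projections on $H_1$ and on $H_2$, together with surjective linear isometries $D_p:L(M_1)\to L(M_2)$, such that
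$$D(\ell\otimes p)=D_p\ell\otimes p'.$$
Write $p=p_h$ and $p'=p_{h'}$. We claim that
\begin{equation}\label{eq compression}
(D\Lambda)_{h'}=D_p(\Lambda_h)\qquad(\Lambda\in X(M_1,H_1)).
\end{equation}
After subtracting $\Lambda_h\otimes p$ and rescaling, we may assume that $\Lambda_h=0$ and $\|\Lambda\|_{cb}\leq1$. Suppose that $\mu=(D\Lambda)_{h'}\neq0$, and choose $\ell$ with $D_p\ell=\mu/\|\mu\|$. Let $t>0$. With respect to $p$ and $1-p$, the four corners of $\ell\otimes p+t\Lambda$ have completely bounded norms at most $1,t,t,t$. Hence
$$1+t\|\mu\|\leq\|D(\ell\otimes p+t\Lambda)\|_{cb}\leq\left\|\begin{pmatrix}1&t\\t&t\end{pmatrix}\right\|=1+O(t^2).$$
This is absurd for small $t$, and \eqref{eq compression} follows.

We apply \eqref{eq compression} to $\ell\otimes r$, where $r$ is a rank-one projection, and obtain
$$\tr(p'r')\,D_r\ell=\tr(pr)\,D_p\ell.$$
Taking norms gives $\tr(p'r')=\tr(pr)$. By Wigner's theorem, $p'=UpU^*$ for a unitary or antiunitary $U:H_1\to H_2$. The same identity shows that $D_r=D_p$ if $pr\neq0$. Any two rank-one projections are non-orthogonal to a common third one, so $D_p$ does not depend on $p$.

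By \eqref{eq compression}, there is an affine bijection $J_p$ between the normal state spaces, with linear part $D_p$, such that $\Delta(\Phi)_{h'}=J_p(\Phi_h)$. Two of the maps $J_p$ differ by a translation which leaves a bounded set invariant. Hence they all coincide with a single map $J$. The adjoint of the linear extension of $J$ is a unital order isomorphism $\alpha:M_2\to M_1$, and so it is a Jordan $^*$-isomorphism \cite{Kad52}. Put $\gamma(b)=UbU^*$ if $U$ is unitary, and $\gamma(b)=Ub^*U^*$ if $U$ is antiunitary. In both cases $\ip{\gamma(b)Uh}{Uh}=\ip{bh}{h}$. Therefore $\Delta(\Phi)=\gamma\circ\Phi\circ\alpha$.

It remains to show that $\alpha$ and $\gamma$ are of the same type when $\dim H_1\geq2$. By \cite[Theorem 10]{Kad51}, $\alpha$ is the direct sum of a $^*$-isomorphism and a $^*$-anti-isomorphism. If $\alpha$ is not of the type of $\gamma$, then it has the opposite type on some non-abelian central summand of $M_1$. Choose non-zero $2\times2$ matrix units $e_{ij}$ in this summand, a normal state $\omega$ with $\omega(e_{11})=1$, and orthonormal vectors $h_1,h_2\in H_1$. With $P=p_{h_1}+p_{h_2}$, the formula
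$$\Phi(x)=\sum_{i,j=1}^2\omega(e_{1i}xe_{j1})\,h_ih_j^*+\omega(x)(1-P)$$
defines a channel such that $P\Phi(e_{ij})P=h_ih_j^*$. Restrict $\Delta(\Phi)$ to the span of the elements $\alpha^{-1}(e_{ij})$, and compress it by $\gamma(P)$. The result is a $^*$-anti-isomorphism between two copies of the $2\times2$ matrices. Such a map is not completely positive, a contradiction.
\end{proof}

We have reached our main result.

\begin{theorem}\label{t fidelity}
Suppose that $M_1$ is atomic or that $H_1$ is finite-dimensional. A surjection $\Delta:\Ch(M_1,H_1)\to\Ch(M_2,H_2)$ preserves the fidelity if and only if it is standard.
\end{theorem}

\begin{proof}
Necessity follows from Theorem \ref{t affine} and Proposition \ref{p standard}.

For the converse, let $U$ implement $\gamma$ as above, and let $(\pi,V)$ dilate $\Phi$. If $\alpha$ and $\gamma$ are $^*$-isomorphisms, then $(\pi\circ\alpha,VU^*)$ dilates $\Delta(\Phi)$. If they are $^*$-anti-isomorphisms, take a conjugation $C$ on $\cK$, and use the representation $x\mapsto C\pi(\alpha(x^*))C$ with the isometry $CVU^*$. If $\dim H_1=1$, split $\pi$ along the central decomposition of $\alpha$, and use one construction on each summand. In all cases the distances $\|V-W\|$ are unchanged. The same applies to $\Delta^{-1}$, so $\Delta$ preserves $\beta$.
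\end{proof}

The unital completely positive maps from a unital C$^*$-algebra $A$ into $B(\mathbb C^n)$ form its $n$-th matrix state space, which is $\Ch(A^{**},\mathbb C^n)$. For $n=1$ this space only sees the Jordan structure of $A$. Any single higher level sees more.

\begin{corollary}
Let $A$ and $B$ be unital C$^*$-algebras of dimension at least two, and let $n\geq2$. Suppose that there is a bijection between their $n$-th matrix state spaces which preserves the fidelity and is continuous for pointwise convergence. Then $A$ is $^*$-isomorphic or $^*$-anti-isomorphic to $B$.
\end{corollary}

\begin{proof}
Theorem \ref{t fidelity} gives a $^*$-isomorphism or $^*$-anti-isomorphism $\alpha:B^{**}\to A^{**}$. Let $x\in B$. Applying the bijection to the channels $\omega\otimes1$, we see that $\omega\mapsto\omega(\alpha(x))$ is weak$^*$-continuous on the state space of $A$. Hence $\alpha(x)\in A$. The inverse bijection is continuous by compactness, so $\alpha(B)=A$.
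\end{proof}

\section{Surjective isometries for the diamond distance}\label{s diamond}

A surjective isometry between convex sets need not be affine, as an example of G. Schechtman recorded in \cite{MO} shows. M. Mori and N. Ozawa \cite[Theorem 2]{MO} proved that it is affine when the domain is a convex body in a space with enough extreme points. We need a version without interior points. The induction in the following proof is the method of \cite[Theorem 4.1]{BM}.

\begin{lemma}\label{l extreme}
Let $X$ be a real Banach space in which the extreme points of the closed unit ball span a dense subspace. Let $C\subseteq X$ be a bounded convex set such that $C-C$ contains the closed unit ball. Then every isometry $\Delta$ from $C$ onto a convex subset of a normed space is affine.
\end{lemma}

\begin{proof}
Put $m(x,y)=\Delta^{-1}\big(\frac12(\Delta(x)+\Delta(y))\big)$. This map is symmetric, and $\|m(x,y)-m(x',y)\|=\frac12\|x-x'\|$. We must show that $m(x,y)=\frac12(x+y)$.

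Assume first that $y-x=v_1+\dots+v_n$, where each $v_i$ is a real multiple of an extreme point, and that
\begin{equation}\label{eq vertices}
x+\sum_{i\in I}v_i\in C\qquad\hbox{for all }I\subseteq\{1,\dots,n\}.
\end{equation}
We argue by induction on $n$, the case $n=0$ being trivial. The induction hypothesis applies to the pairs $(x,y-v_n)$ and $(x+v_n,y)$. Hence $w=2m(x,y)-x-y$ satisfies $\|v_n\pm w\|=\|v_n\|$, and so $w=0$.

Next we remove assumption \eqref{eq vertices}. For small $\delta>0$ there are $a_i\in C$ with $a_i+\delta v_i\in C$. If $a$ is their average, then $a+\theta\sum_{i\in I}v_i\in C$ for all $I$ and all $0\leq\theta\leq\delta/n$. For $0<\varepsilon<1$ consider the segment
$$c(t)=(1-\varepsilon)(x+t(y-x))+\varepsilon a.$$
The first case applies to $c(t)$ and $c(t')$ whenever $0\leq(1-\varepsilon)(t'-t)\leq\varepsilon\delta/n$. The continuous map $\Delta\circ c$ is thus locally affine, and hence affine. Letting $\varepsilon\to0$ gives $m(x,y)=\frac12(x+y)$.

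Finally, let $x,y\in C$ be arbitrary. Choose $v$ in the span of the extreme points with $\|v-(y-x)\|\leq\varepsilon$. There are $a,b\in C$ with $b-a=\frac{1-\varepsilon}{\varepsilon}(v-(y-x))$. The points $(1-\varepsilon)x+\varepsilon a$ and $(1-\varepsilon)y+\varepsilon b$ differ by $(1-\varepsilon)v$, so the previous case applies to them. They tend to $x$ and $y$ as $\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{p span}
Suppose that $M$ is atomic, or that $M_*$ is separable and $H$ is infinite-dimensional. Then the extreme points of the unit ball of $X(M,H)$ span a dense subspace.
\end{proposition}

\begin{proof}
Suppose that $M$ is atomic and $\dim H=n<\infty$. Then $X(M,H)$ is isomorphic to a closed real subspace of $(M_*)^{n^2}$, and $M_*$ is an $\ell_1$-sum of spaces of trace class operators. So $X(M,H)$ has the Radon--Nikodym property, and its unit ball is the closed convex hull of its extreme points \cite[Chapter VII]{DU}.

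From now on $H$ is infinite-dimensional. Let $Z(H)$ be the complex linear span of the extreme points. We shall prove that $Z(H)=X(M,H)+iX(M,H)$. Taking hermitian parts then gives the result. Note that $Z(H)$ is invariant under conjugation by unitaries.

\emph{Step 1: a family of extreme points.} Let $e_1,e_2\in M$ be non-zero orthogonal projections, with sum $e$. Let $\pi$ and $\pi'$ be channels obtained by composing $x\mapsto exe$ with normal unital representations of $eMe$ on $H$. Write $P_i=\pi(e_i)$, and assume that $\pi'(e_1)=P_2$ and $\pi'(e_2)=P_1$. We claim that $\frac12(\pi-\pi')$ is an extreme point.

Suppose that $\Phi-\Phi'=\pi-\pi'$ for two channels $\Phi$ and $\Phi'$. Then $\Phi(e_1)-\Phi'(e_1)=P_1-P_2$, which forces $\Phi(e_1)=P_1$ and $\Phi'(e_1)=P_2$. In the same way, $\Phi(e_2)=P_2$ and $\Phi'(e_2)=P_1$. So $e_1$ and $e_2$ lie in the multiplicative domains of $\Phi$ and $\Phi'$, and
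$$P_i\Phi(x)P_j=P_i(\Phi-\Phi')(e_ixe_j)P_j=P_i(\pi-\pi')(e_ixe_j)P_j=P_i\pi(x)P_j.$$
Thus $\Phi=\pi$ and $\Phi'=\pi'$.

Both $\pi$ and $\pi'$ are extreme in $\Ch(M,H)$, because they vanish at $1-e$ and send the unitaries of $eMe$ to unitaries. Now suppose that $\frac12(\pi-\pi')$ is the midpoint of two points of the unit ball. By Lemma \ref{l base} we can write them as $\frac12(\Phi_k-\Phi_k')$, $k=1,2$. The previous paragraph gives $\frac12(\Phi_1+\Phi_2)=\pi$ and $\frac12(\Phi_1'+\Phi_2')=\pi'$. Hence the two points coincide, as claimed.

\emph{Step 2: reduction to this family.} Let $\Phi_1,\Phi_2$ be channels. There is a projection $e=e_1+e_2$, with $e_1,e_2$ as above, such that $\Phi_1(e)=\Phi_2(e)=1$ and $eMe$ has a faithful normal representation on a space of dimension at most $\dim H$. If $M_*$ is separable, take $e=1$. If $M=\bigoplus_iB(K_i)$, take the supremum of two orthogonal minimal projections and of the supports of $(\Phi_1+\Phi_2)_h$, where $h$ runs through an orthonormal basis. Each of these supports has separable range in $\bigoplus_iK_i$.

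Form the direct sum of $\dim H$ copies of this representation, realize it on $H$, and let $\pi$ be its composition with $x\mapsto exe$. The minimal dilation of $\Phi_k|_{eMe}$ is a sum of at most $\dim H$ cyclic normal representations. Each of them is contained in a countable multiple of the faithful representation. Therefore $\Phi_k=V_k^*\pi V_k$ for some isometries $V_k\in B(H)$. Writing $\partial_b=\pi(\cdot)b-b\pi(\cdot)$, we have
$$\Phi_1-\Phi_2=V_1^*\partial_{V_1}-V_2^*\partial_{V_2},\qquad\partial_{ab}=\partial_a\,b+a\,\partial_b.$$

The projections $P_1=\pi(e_1)$ and $P_2=\pi(e_2)$ have the same rank. The unitaries $u$ with $uP_1u^*=P_2$ span both off-diagonal corners of $B(H)$, so they generate $B(H)$ as an algebra. For such a unitary, $\partial_u=(\pi-u\pi u^*)u$. Consequently, $\Phi_1-\Phi_2$ is a finite sum of maps $a\Gamma b$, where $a,b$ are scalar multiples of unitaries and $\Gamma=\pi-\pi'$ is as in Step 1.

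\emph{Step 3: absorbing the coefficients.} Let $\Gamma=\pi-\pi'$ be as in Step 1, and let $a,b\in B(H)$ be unitaries. For a projection $r$ on $\ell_2$, Step 1 applies to the pair
$$\pi\otimes r+\pi'\otimes(1-r),\qquad\pi'\otimes r+\pi\otimes(1-r).$$
Hence $\Gamma\otimes(2r-1)\in Z(H\otimes\ell_2)$. It follows that $\Gamma\otimes y\in Z(H\otimes\ell_2)$ whenever $y$ is a linear combination of projections.

Write the identity of $\ell_2$ as a sum $r_1+r_2+r_3$ of projections of infinite rank, and take $v$ with $vv^*=r_1$ and $v^*v=r_2$. Then $\Gamma\otimes v\in Z(H\otimes\ell_2)$. Conjugating by the unitary $a\otimes r_1+b^*\otimes r_2+1\otimes r_3$, we see that the unitarily invariant subspace
$$\{y\in B(\ell_2):a\Gamma b\otimes y\in Z(H\otimes\ell_2)\}$$
contains $v$. It therefore contains $v^*$, the sum $v+v^*$, and the unitary conjugate $r_1-r_2$ of that sum. If $r_0\leq r_3$ has rank one, then $r_0+r_1-r_2$ is a unitary conjugate of $r_1-r_2$. So the subspace contains $r_0$.

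By Step 2 and Lemma \ref{l base}, $\Lambda\otimes r_0\in Z(H\otimes\ell_2)$ for every $\Lambda\in X(M,H)$. The map $\Lambda\otimes r_0$ is unitarily equivalent to $\Lambda\otimes r$, acting on $H\otimes\mathbb C^2$, for any rank-one projection $r$ on $\mathbb C^2$. These maps span $X(M,H\otimes\mathbb C^2)$. Since $H\otimes\mathbb C^2$ has the same dimension as $H$, the proof is complete.
\end{proof}

\begin{theorem}\label{t diamond}
Suppose that $M_1$ is atomic, or that $M_1$ has separable predual and $H_1$ is infinite-dimensional. Then every isometry from $(\Ch(M_1,H_1),\|\cdot\|_{cb})$ onto a convex subset of a normed space is affine. A surjection $\Delta:\Ch(M_1,H_1)\to\Ch(M_2,H_2)$ preserves the diamond distance if and only if it is standard.
\end{theorem}

\begin{proof}
By Lemma \ref{l base} and Proposition \ref{p span}, Lemma \ref{l extreme} applies to a translate of $\Ch(M_1,H_1)$ in $X(M_1,H_1)$. This proves the first statement. Necessity in the second follows from Proposition \ref{p standard}. Standard maps are affine bijections, so they are isometric by Lemma \ref{l base}.
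\end{proof}

Theorems \ref{t fidelity} and \ref{t diamond} solve Problem \ref{problem}. We state the answer in the Schr\"odinger picture.

\begin{corollary}
Let $H_1,H_2,K_1,K_2$ be non-zero complex Hilbert spaces with $\dim K_i\geq2$. Let $\mathcal C_i$ be the set of completely positive trace preserving maps from the trace class of $H_i$ into that of $K_i$. For a surjection $\Delta:\mathcal C_1\to\mathcal C_2$ the following are equivalent:
\begin{enumerate}[$(a)$]
\item $\Delta$ preserves the fidelity;
\item $\Delta$ preserves the diamond distance;
\item there are $U:H_1\to H_2$ and $W:K_1\to K_2$, both unitary or both antiunitary, such that
$$\Delta(\mathcal E)(\rho)=W\mathcal E(U^*\rho U)W^*$$
for every $\mathcal E\in\mathcal C_1$ and every density operator $\rho$ on $H_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every Jordan $^*$-isomorphism from $B(K_2)$ onto $B(K_1)$ is implemented by a unitary or an antiunitary operator. If $\dim H_1=1$, the operator $U$ can be chosen of either kind. Now apply the two theorems to the adjoint maps.
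\end{proof}

The hypotheses on $M_1$ and $H_1$ in Theorems \ref{t fidelity} and \ref{t diamond} were used only to prove that $\Delta$ is affine. We do not know whether they can be removed.

\end{document}
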